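\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Cliff}{Cliff}

\title{\bf A short proof of Kawaguchi's theorem on the gonality of curves on a toric surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawaguchi determined the gonality, the gonality pencils and the Clifford
index of a smooth non-plane curve on a toric surface. We give a short
proof of his theorem, including its exceptional cases. The proof needs
neither Serrano's extension theorem, nor the inequality between area and
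lattice width, nor any classification of lattice polygons.
\end{abstract}

\section{Introduction}

We work over $\mathbb C$. Let $C$ be a smooth irreducible projective curve
of genus $g\geq 2$. Its {\it gonality} $k$ is the least degree of a
non-constant morphism $C\to\PP^1$, and a pencil of degree $k$ is a
{\it gonality pencil}. Its {\it Clifford index} is
\[
\Cliff(C)=\min\{\deg D-2h^0(D)+2\mid h^0(D)\geq 2,\ h^1(D)\geq 2\},
\]
with the usual value $0$ when $g=2$. We shall use two general theorems on
these invariants. One is the existence theorem of Brill--Noether theory
\cite{acgh}, in the form
\begin{equation}\label{bn}
g\geq 2k-3.
\end{equation}
The other is needed only for the Clifford index.

\begin{theorem}[Coppens--Martens \cite{cm}]\label{copmar}
If a curve of genus at least four and gonality $k$ has only finitely many
gonality pencils, then its Clifford index is $k-2$.
\end{theorem}

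Gonality pencils of smooth plane curves are projections from a point of
the curve \cite{nam}. For the other smooth curves on a Hirzebruch surface
they come from a ruling \cite{mar}. Kawaguchi extended the latter result
to all toric surfaces, in answer to a conjecture of Castryck and Cools
\cite{cc1}. A {\it toric fibration} of a compact smooth toric surface is a
sequence of blow-downs of invariant curves, ending at a Hirzebruch
surface, followed by a ruling.

\begin{theorem}[{Kawaguchi \cite[Theorem 1.3]{kaw}}]\label{main}
Let $S$ be a compact smooth toric surface, and let $C\subset S$ be a
smooth irreducible nef curve of genus $g\geq 2$ and gonality $k$, not
isomorphic to a smooth plane curve. Let $q$ be the least degree on $C$ of
a toric fibration of $S$. Then $q$ is the lattice width of the polygon
of $C$. Moreover:
\begin{itemize}
\item[{\rm (i)}] Unless $(g,q)$ is $(4,4)$, $(5,4)$ or $(10,6)$, every
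gonality pencil on $C$ is cut out by a toric fibration of $S$.
\item[{\rm (ii)}] We have $k=q$, except that $k=3$ when $(g,q)=(4,4)$.
\item[{\rm (iii)}] Unless $(g,q)=(10,6)$, we have $\Cliff(C)=k-2$.
\item[{\rm (iv)}] When $(g,q)=(10,6)$, the curve $C$ is a complete
intersection of two cubic surfaces in $\PP^3$.
\end{itemize}
\end{theorem}

The proof in \cite{kaw} rests on Serrano's extension theorem \cite{ser},
which requires $C^2>4k$. To apply it, Kawaguchi establishes
$C^2\geq\frac34q^2$, a form of an inequality of Fejes T\'oth and Makai
\cite{fm}. He then examines case by case the polygons with $q\leq 5$ and
those with $(g,q)=(10,6)$. Castryck and Cools \cite{cc2} reworked the
argument, and extended it to plane curves and to pencils of degree $k+1$,
which we do not treat. They too rely on Serrano's theorem, together with a
computer enumeration of lattice polygons.

Two observations make these steps unnecessary. First, after blowing down
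we always have $-K_S.C\geq 6$, so that (\ref{bn}) gives $C^2\geq 4k-2$.
This is below Serrano's threshold, but it is just what Riemann--Roch needs
to produce a non-scalar endomorphism of the rank two bundle of a gonality
pencil. Small polygons are therefore covered by the same argument as large
ones. Second, the pigeonhole principle shows that a divisor with more than
$n^2$ independent sections has degree at least $nq$ on $C$. This controls
the divisor given by the endomorphism, and the three exceptional pairs
come out of a few lines of arithmetic.

Several ingredients are borrowed. The bundle and the use of its
endomorphisms are due to Lazarsfeld \cite{laz} and Donagi--Morrison
\cite{dm} on K3 surfaces; for rational surfaces see \cite{lc,apr,gk}. From
\cite{kaw} we keep the passage to a relatively minimal pair, the use of
nets to exploit the fact that $C$ is not plane, and the idea of estimating
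the degree of a divisor by a segment in its polygon. Finding long segments
by reduction modulo $n$ is a classical device (see \cite{rab}), and
Lemma \ref{width} is close to the results on lattice width in
\cite{cc1,ls}. No result of these papers is assumed below.

Section \ref{fans} collects textbook facts on toric surfaces. Section
\ref{bounds} contains the two observations, and Section \ref{proof} proves
Theorem \ref{main}.

\section{Fans and lattice polygons}\label{fans}

Everything in this section is standard; see \cite{cls}. Let
$v_1,\ldots,v_d$ be the primitive generators of the rays of the fan of
$S$, in cyclic order, and let $D_1,\ldots,D_d$ be the corresponding
invariant curves. Writing $K=K_S$, we have
\[
K\sim-\sum D_i,\qquad K.D_i=-2-D_i^2,\qquad v_{i-1}+v_{i+1}=-D_i^2\,v_i .
\]
The $D_i$ generate the Picard group, which is a unimodular lattice, and
nefness can be tested on them. Riemann--Roch gives
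$h^0(D)\geq\chi(D)=\frac12D.(D-K)+1$ whenever $h^0(K-D)=0$. It also shows
that $D^2\equiv K.D\pmod 2$ for every $D$.

\begin{definition}
The {\it polygon} of $D=\sum n_iD_i$ is
\[
\square_D=\{p\in\mathbb R^2\mid\langle p,v_i\rangle\leq n_i
\text{ for all }i\}.
\]
Changing $D$ within its class amounts to translating $\square_D$ by a
lattice vector. The {\it width} of a polygon with respect to a linear form
is the length of its image under that form. The {\it lattice width} is the
least width with respect to a non-zero integral linear form.
\end{definition}

\begin{fact}\label{facts}
For any divisor $D$, the number of lattice points of $\square_D$ is
$h^0(D)$. For a nef divisor $L=\sum n_iD_i$ the following hold.
\begin{itemize}
\item[{\rm (i)}] The system $|L|$ is base point free, and $h^0(L)=\chi(L)$.
\item[{\rm (ii)}] The line $\langle p,v_i\rangle=n_i$ meets $\square_L$ in
a lattice segment of lattice length $L.D_i\geq0$. These segments, joined
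end to end, form the boundary of $\square_L$.
\item[{\rm (iii)}] If $L^2>0$, then $\square_L$ has area $L^2/2$, with
$h^0(K+L)$ interior and $-K.L$ boundary lattice points. Hence, by Pick's
formula,
\begin{equation}\label{pick}
h^0(L)+h^0(K+L)=L^2+2,\qquad h^0(L)-h^0(K+L)=-K.L\geq 3 .
\end{equation}
\item[{\rm (iv)}] Toric fibrations correspond to pairs of opposite vectors
$\pm v$ among the $v_i$. The fiber $F$ satisfies $K.F=-2$, and $L.F$ is
the width of $\square_L$ with respect to $\langle\,\cdot\,,v\rangle$.
\item[{\rm (v)}] If $L^2=0$ and $L\not\sim0$, then $L$ and its sections
are pulled back from $\PP^1$ by a toric fibration.
\end{itemize}
\end{fact}

From now on $S$, $C$, $g$, $k$ and $q$ are as in Theorem \ref{main}, and
$F$ always denotes a fiber of a toric fibration. By adjunction,
$C^2=2g-2-K.C>0$.

\section{Lower bounds for intersection numbers}\label{bounds}

We first identify the lattice width. Let $\triangle$ be the triangle with
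vertices $(0,0)$, $(1,0)$ and $(0,1)$.

\begin{lemma}\label{width}
Let $L$ be a nef divisor whose polygon has lattice width $w$. Then either
$w=\min_F L.F$, or $\square_L=w\triangle$ in suitable affine coordinates
of the lattice.
\end{lemma}

\begin{proof}
Let $u$ be a primitive vector giving the width $w$. If both $u$ and $-u$
occur among the $v_i$, then Fact \ref{facts} (iv) gives the first
alternative. Otherwise we may assume that $u=av_i+bv_{i+1}$ with integers
$a,b\geq1$. Take the coordinates $x=n_i-\langle p,v_i\rangle$ and
$y=n_{i+1}-\langle p,v_{i+1}\rangle$. Then $\square_L$ contains the
origin, and on $\square_L$ we have $x,y\geq0$ and $x+y\leq ax+by\leq w$.
So $\square_L\subset w\triangle$. The widths with respect to $x$ and $y$
are at least $w$, so $\square_L$ contains $(w,0)$ and $(0,w)$.
\end{proof}

In the second alternative, if $w\geq1$, then $L\sim wH$ for a nef divisor
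$H$ with $\square_H=\triangle$. The net $|H|$ defines a morphism
$S\to\PP^2$ which embeds the torus.

\begin{lemma}\label{pigeon}
Let $L$ be a nef divisor whose polygon has lattice width $w$, and let $n$
be a positive integer. If $h^0(D)>n^2$, then $L.D\geq nw$.
\end{lemma}

\begin{proof}
Two lattice points of $\square_D$ are congruent modulo $n$. After a
translation they are $0$ and $nm$, with $0\neq m\in\mathbb Z^2$. The
coefficient of $D_i$ in $D$ is then at least
$n\max\{0,\langle m,v_i\rangle\}$, so
\[
L.D\geq n\sum_i\max\{0,\langle m,v_i\rangle\}\,L.D_i .
\]
By Fact \ref{facts} (ii), the sum is the total increase of the linear form
$\det(m,\cdot\,)$ on one circuit of the boundary of $\square_L$. This is
the width with respect to that form, which is at least $w$.
\end{proof}

\begin{proposition}\label{table}
The lattice width of $\square_C$ is $q$, and $q\geq k$. Every divisor $D$
on $S$ satisfies the following bounds.
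\[
\begin{array}{r|ccccc}
\text{if } h^0(D)\geq & 2 & 3 & 4 & 5 & 10\\ \hline
\text{then } C.D\geq & \ k\ & k+2 & k+3 & \ 2q\ & \ 3q
\end{array}
\]
\end{proposition}

\begin{proof}
If $\square_C=w\triangle$, then $g=(w-1)(w-2)/2$, and $|H|$ maps $C$
birationally onto a plane curve of degree $w$. That curve is smooth by the
genus formula, contrary to our assumption. So the lattice width is $q$ by
Lemma \ref{width}. Clearly $q\geq k$. The first, fourth and fifth bounds
now follow from Lemma \ref{pigeon} with $n=1,2,3$.

It remains to prove the second and third bounds. If $h^0(D-C)>0$, then
$C.D\geq C^2\geq 2g+1\geq k+3$ by (\ref{pick}) and (\ref{bn}). Otherwise
$H^0(S,D)$ injects into $H^0(C,D|_C)$. No $g^2_e$ on $C$ is very ample, so
we can subtract two suitable points from it to get a $g^1_{e-2}$. Hence
\begin{equation}\label{net}
\text{every $g^2_e$ on $C$ has $e\geq k+2$.}
\end{equation}
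Subtracting one more point, we see that every $g^3_e$ has $e\geq k+3$.
\end{proof}

\begin{definition}[\cite{kaw}]
The pair $(S,C)$ is {\it relatively minimal} if $C.D_i\geq2$ whenever
$D_i^2=-1$.
\end{definition}

\begin{proposition}\label{six}
If $(S,C)$ is relatively minimal, then $-K.C\geq6$, and equality is
possible only if $4$ divides $g$. In particular, $C^2\geq4k-2$.
\end{proposition}

\begin{proof}
The convex hull of $v_1,\ldots,v_d$ has the origin in its interior, so it
has at least three vertices. Let $v_i$ be a vertex, and take a linear form
$\lambda$ whose maximum on the hull is attained only at $v_i$. Then
$\lambda(v_i)>0$ and
\[
-D_i^2\,\lambda(v_i)=\lambda(v_{i-1})+\lambda(v_{i+1})<2\lambda(v_i),
\]
so $D_i^2\geq-1$. If $D_i^2=-1$, then $C.D_i\geq2$ by assumption. If
$D_i^2\geq0$, then $h^0(D_i)\geq2$ by Riemann--Roch, so
$C.D_i\geq k\geq2$. Thus $-K.C=\sum C.D_i\geq6$, and (\ref{bn}) gives
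$C^2=2g-2-K.C\geq4k-2$.

If $-K.C=6$, then each $C.D_i$ is $0$ or $2$, so $C\sim2B$ for some $B$ by
unimodularity. Since $K.B=-3$, the number $B^2$ is odd, and $g=2(B^2-1)$
is divisible by $4$.
\end{proof}

We shall also need to know when an adjoint divisor is nef.

\begin{lemma}\label{adjoint}
Let $L$ be a nef divisor with $h^0(K+L)>0$. If $L.D_i\geq1$ whenever
$D_i^2=-1$, then $K+L$ is nef.
\end{lemma}

\begin{proof}
If $D_i^2<0$, then $(K+L).D_i=L.D_i-2-D_i^2\geq0$. If $D_i^2\geq0$, then
$D_i$ is nef, so it meets the effective class $K+L$ non-negatively.
\end{proof}

\section{Proof of the main theorem}\label{proof}

The next lemma takes the place of Serrano's theorem. Its proof follows the
method of \cite{laz,dm}.

\begin{lemma}\label{extend}
Assume that $(S,C)$ is relatively minimal, and let $f:C\to\PP^1$ have
degree $k$. Then $f$ is the restriction of the ratio of two sections of a
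nef divisor $V$ on $S$ such that
\begin{equation}\label{key}
C.V\leq k+V^2\qquad\text{and}\qquad V^2\leq k .
\end{equation}
Moreover, if $V^2=k$, then $C\sim2V$.
\end{lemma}

\begin{proof}
Write $f=(a_0:a_1)$ with sections $a_0,a_1$ of $A=f^*\cO(1)$, and define
$\cE$ by the exact sequence
\[
0\longrightarrow\cE\longrightarrow\cO_S^{\oplus2}
\xrightarrow{(a_0,a_1)}A\longrightarrow0 .
\]
It is a vector bundle of rank two with $c_1(\cE)=-C$ and $c_2(\cE)=k$.
Serre duality, Riemann--Roch and Proposition \ref{six} give
\[
\dim{\rm Hom}(\cE,\cE)+\dim{\rm Hom}(\cE,\cE(K))
\geq\chi(\cE^\vee\otimes\cE)=4+C^2-4k\geq2 .
\]
A non-zero map $\cE\to\cE(K)=\cE(-\sum D_i)$ is an endomorphism of $\cE$
vanishing along the $D_i$, so it is not a scalar. Hence in any case $\cE$
has a non-scalar endomorphism. Subtracting an eigenvalue at one point, we
get an endomorphism $\phi\neq0$ whose determinant, being constant, is
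zero.

The kernel of $\phi$ and the saturation of its image are saturated
subsheaves of $\cE$ of rank one. So they are line bundles, say
$\cO(-V_1)$ and $\cO(-V_2)$, and $\cE/\cO(-V_j)\simeq\cI_{Z_j}(V_j-C)$ for
finite subschemes $Z_j$. Computing $c_2$, we find
\[
k=V_j.(C-V_j)+{\rm length}\,Z_j\geq C.V_j-V_j^2\qquad(j=1,2).
\]
Since $\phi$ induces a non-zero map $\cI_{Z_1}(V_1-C)\to\cO(-V_2)$, the
class $C-V_1-V_2$ is effective. As $C$ is nef, one of the two divisors,
say $V=V_j$, satisfies $2C.V\leq C^2$.

The inclusion $\cO(-V)\subset\cE\subset\cO_S^{\oplus2}$ is given by
sections $s_0,s_1$ of $V$, which have no common zero outside $C\cup Z_j$.
They do not both vanish on $C$, because $C.(V-C)<0$ implies $h^0(V-C)=0$.
So they have finitely many common zeros, and $V$ is nef. On $C$ we have
$s_0a_0+s_1a_1=0$, that is, $f=(-s_1:s_0)$.

Finally, the Hodge index theorem gives
$V^2\,C^2\leq(C.V)^2\leq\frac12(C.V)\,C^2$. Hence
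$2V^2\leq C.V\leq k+V^2$, which proves (\ref{key}). If $V^2=k$, then all
these inequalities are equalities. So $V$ is proportional to $C$ and
$2C.V=C^2$, which means that $C\sim2V$.
\end{proof}

\begin{proposition}\label{pencil}
Assume that $(S,C)$ is relatively minimal. If some gonality pencil $f$ on
$C$ is not cut out by a toric fibration, then $(g,q,k)$ is $(4,4,3)$,
$(5,4,4)$ or $(10,6,6)$.
\end{proposition}

\begin{proof}
Take $V$ as in Lemma \ref{extend}. If $V^2=0$, then by Fact \ref{facts}
(v) the map $f$ factors through $\varphi|_C$ for a toric fibration
$\varphi$. Since $\deg\varphi|_C\geq k$, the two pencils coincide,
contrary to the hypothesis. So $V^2>0$, and $h^0(V)\geq3$ by (\ref{pick}).
If $h^0(V)=3$, then $V^2=1$ by (\ref{pick}) and $C.V\leq k+1$ by
(\ref{key}), which contradicts Proposition \ref{table}. Two cases remain.

\medskip\noindent
(a) {\it The case $h^0(V)\geq5$.} Here $2q\leq C.V\leq k+V^2\leq2k$, so
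$V^2=k=q$ and $C\sim2V$. Thus $q=\min_F2V.F$ is even. Hence $V^2$ and
$K.V$ are even, and $4$ divides $K.C$. On the other hand, Proposition
\ref{six} and (\ref{bn}) give
\[
6\leq-K.C=4k-(2g-2)\leq8 .
\]
Therefore $-K.C=8$ and $g=2k-3$. Now (\ref{pick}) yields $h^0(V)=k/2+3$,
so that $k\geq4$, and
\[
h^0(K+V)=k/2-1,\qquad C.(K+V)=2k-8 .
\]
For $k=6$, $k=8$, $k=10$ and $k\geq12$, this violates the first, second,
third and fourth bound of Proposition \ref{table} respectively. So
$(g,q,k)=(5,4,4)$.

\medskip\noindent
(b) {\it The case $h^0(V)=4$.} Here $V^2\leq3$ by (\ref{pick}), while
$k+3\leq C.V\leq k+V^2$. Hence
\[
V^2=-K.V=3,\qquad h^0(K+V)=1,\qquad C.V=k+3 .
\]
Since $h^0(2V)=\chi(2V)=10$, Proposition \ref{table} gives $3q\leq2k+6$.
Together with $3=V^2\leq k\leq q$, this shows that either $k=3$ and
$q\leq4$, or $k=q\in\{4,5,6\}$. If $k=3$, then $C\sim2V$ by Lemma
\ref{extend}. So $g=4$ and $q$ is even, that is, $(g,q,k)=(4,4,3)$.

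Let $k=q\in\{4,5,6\}$. If $D_i^2=-1$ and $V.D_i=0$ for some $i$, then
$h^0(V-D_i)\geq3$ and $C.(V-D_i)\leq k+1$, which is impossible. So $K+V$
is nef by Lemma \ref{adjoint}. It is then base point free with $h^0=1$,
so $V\sim-K$. Thus $K^2=3$ and $C^2=2g+k+1$. The Hodge index inequality
$3C^2\leq(k+3)^2$ and (\ref{bn}) leave only
\[
(g,k)=(5,4),\ (7,5),\ (9,6),\ (10,6).
\]
We have $h^0(-K-C)=0$, because $C.(-K-C)<0$. Hence
\[
h^0(C+2K)\geq\chi(C+2K)=g-k,\qquad C.(C+2K)=2g-k-5 .
\]
This violates the first bound of Proposition \ref{table} for $(7,5)$, and
the second for $(9,6)$.
\end{proof}

\begin{lemma}\label{ten}
If $(S,C)$ is relatively minimal and $(g,q,k)=(10,6,6)$, then $C\sim-3K$
and $K^2=3$.
\end{lemma}

\begin{proof}
Put $L=K+C$ and $M=K+L$. Then $h^0(L)=10$ and $C.L=18$, and $L$ is nef by
Lemma \ref{adjoint}. If $\square_L$ were a multiple of $\triangle$, we
would have $L\sim3H$ with $h^0(H)=3$ and $C.H=6<k+2$. So by Lemma
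\ref{width} the lattice width of $\square_L$ is $\min_FL.F=q-2=4$. Lemma
\ref{pigeon} with $D=L$ and $n=3$ gives $L^2\geq12$, and so
$h^0(M)=L^2-8\geq4$ by (\ref{pick}).

As $4$ does not divide $g$, Proposition \ref{six} gives
$C.M=18+K.C<12=2q$. Hence $h^0(M)\leq4$ by Proposition \ref{table}. Using
(\ref{pick}) again, we conclude that
\[
h^0(M)=4,\qquad L^2=12,\qquad L.M=6 .
\]

If $D_i^2=-1$, then $L.D_i=C.D_i-1\geq1$, so $M$ is nef by Lemma
\ref{adjoint}. No multiple of $\triangle$ has exactly four lattice points,
so $\square_M$ has lattice width $\min_FM.F=2$. In particular $M^2>0$, and
$M^2$ is $2$ or $3$ by (\ref{pick}). If $M^2=2$, then $|M|$ maps $S$
birationally onto a quadric surface. A ruling of the quadric gives a
divisor $D$ with $h^0(D)\geq2$ and $M.D=1$, contradicting Lemma
\ref{pigeon} with $n=1$. So $M^2=3$, and $(L.M)^2=L^2M^2$. By the Hodge
index theorem $L\sim2M$, that is, $M\sim-K$ and $C\sim-3K$.
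\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertion on the lattice width is part of Proposition \ref{table}. We
first prove (i)--(iv) for a relatively minimal pair.

\medskip\noindent
(i) This is contained in Proposition \ref{pencil}.

\medskip\noindent
(ii) If $k<q$, then no gonality pencil is cut out by a toric fibration, so
$(g,q,k)=(4,4,3)$ by Proposition \ref{pencil}. Conversely, if
$(g,q)=(4,4)$, then $k<q$ by (\ref{bn}).

\medskip\noindent
(iii) If $g\leq3$, then $C$ is hyperelliptic, as it is not a plane
quartic, and $\Cliff(C)=0$. Let $g\geq4$. Outside the three exceptional
pairs, (i) shows that there are finitely many gonality pencils, and
Theorem \ref{copmar} applies. If $(g,q)$ is $(4,4)$ or $(5,4)$, then
$k=g-1\geq3$. A gonality pencil has $h^1=2$, so $\Cliff(C)\leq k-2$. By
Serre duality, $\Cliff(C)$ is computed by a divisor of degree at most
$g-1\leq4$. This divisor has $h^0=2$ by Clifford's theorem, so
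$\Cliff(C)\geq k-2$.

\medskip\noindent
(iv) By (ii) and Lemma \ref{ten}, the divisor $-K$ is nef, with $K^2=3$
and $h^0(-K)=4$. So $|{-K}|$ maps $S$ onto an irreducible cubic surface
$T\subset\PP^3$, and cuts out a $g^3_9$ on $C$. This series is very ample,
since otherwise $C$ would have a $g^2_7$, against (\ref{net}). Cubic forms
on $\PP^3$ make up a space of dimension $20$, whereas
$h^0(\cO_C(3))=18$. Hence $C$ lies on a second cubic surface $T'$. The
complete intersection $T\cap T'$ has degree $9$ and contains $C$, so it is
equal to $C$.

\medskip
For a general pair we use induction on the number of rays. Suppose that
$D_i^2=-1$ and $C.D_i\leq1$, and blow down $D_i$ to obtain a toric surface
$S'$. Then $C$ maps isomorphically onto a nef curve on $S'$, for which the
theorem holds with some value $q'$. Toric fibrations of $S'$ induce toric
fibrations of $S$ with the same restrictions to $C$. So it is enough to
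show that $q=q'$, and we know that $k\leq q\leq q'\leq k+1$.

If $q<q'$, then some toric fibration of $S$ with $C.F=k$ does not come
from $S'$, so $F.D_i\geq1$. Riemann--Roch gives
$h^0(F+D_i)\geq F.D_i+2\geq3$, whereas $C.(F+D_i)\leq k+1$. This
contradicts Proposition \ref{table}.
\end{proof}

\end{document}
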